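\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{{\rm h}}
\newcommand{\vv}{{\rm v}}
\newcommand{\dH}{\dot H}
\newcommand{\dB}{\dot B}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\La}{\Lambda}
\newcommand{\de}{\delta}
\newcommand{\s}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\dk}{\Delta_k^{\rm h}}
\newcommand{\dl}{\Delta_\ell^{\rm v}}
\newcommand{\dy}{{\rm d}_y}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[One component anisotropic regularity]{A short proof of the critical one component anisotropic criterion for the 3-D Navier-Stokes system}
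\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a solution of the 3-D Navier-Stokes system with initial vorticity in $L^{\frac32}\cap L^2$ has a finite lifespan. Liu and Zhang showed that the sum of a critical Lebesgue norm and a critical anisotropic Besov norm of any one velocity component then fails to be $L^p$ in time. We give a short proof of their theorem. The vorticity of the horizontal velocity is measured in the mixed space $L^2_\vv(L^r_\h)$, which reduces all nonlinear estimates to two-dimensional Sobolev inequalities on horizontal planes. The proof also shows that the Lebesgue norm can be dropped, and it allows a larger range of indices.
\end{abstract}

\maketitle

\section{Introduction}

We study the possible loss of regularity in finite time for the incompressible Navier-Stokes system
\[
(NS)\qquad\left\{\begin{array}{l}
\pa_tv+v\cdot\na v-\Delta v+\na\Pi=0,\qquad (t,x)\in\R^+\times\R^3,\\
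\dive v=0,\\
v|_{t=0}=v_0,
\end{array}\right.
\]
with velocity $v=(v^\h,v^3)$, $v^\h=(v^1,v^2)$, and pressure $\Pi$. Our solutions are those of the classical Fujita-Kato theory (see \cite{FK} and \cite[Chapter 5]{BCD}).

\begin{thm}\label{thmFK}
For a divergence free $v_0\in\dH^{\frac12}$, the system $(NS)$ has exactly one maximal solution $v\in C([0,T^\star[;\dH^{\frac12})\cap L^2_{\rm loc}([0,T^\star[;\dH^{\frac32})$. It belongs to $C(]0,T^\star[;\dH^s)$ for every $s\geq\frac12$. If $T^\star<\infty$, then $\int_0^{T^\star}\|\na v\|_{L^2}^4\,dt=\infty$.
\end{thm}

As $L^{\frac32}\hookrightarrow\dH^{-\frac12}$, this covers initial data whose vorticity is in $L^{\frac32}$. For such data, Chemin and Zhang \cite{CZ} discovered that a single component detects the blow-up in a scaling invariant norm: if $T^\star<\infty$, then for every unit vector $e$ and $p\in]4,6[$,
\begin{equation}\label{CZ}
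\int_0^{T^\star}\|v\cdot e\|^p_{\dH^{\frac12+\frac2p}}\,dt=\infty .
\end{equation}
Under related assumptions on the initial vorticity, Chemin, Zhang and Zhang \cite{CZZ} reached $p\in]4,\infty[$, and Han, Lei, Li and Zhao \cite{HLLZ} gave a streamlined proof for $p\in[2,\infty[$. Recently Luo, Yin and Zheng \cite{LYZ} replaced the Sobolev space by $\dB^{\frac12+\frac2p}_{2,\infty}$ for $p>2$. Guo, Xiong and Zhao \cite{GXZ} treated this Besov space for $p=2$, and removed the assumption on the vorticity from \eqref{CZ} for $p>2$.

One would like to have \eqref{CZ} with the Ladyzhenskaya-Prodi-Serrin norm $L^{\frac{3p}{p-2}}$. Chae and Wolf \cite{CW} proved the subcritical version, and Wang, Wu and Zhang \cite{WWZ} the critical one with the smaller Lorentz space $L^{p,1}$ in time. Earlier, Liu and Zhang \cite{LZ} had kept $L^p$ in time and added an anisotropic Besov norm whose orders of differentiation can be arbitrarily small. The purpose of this paper is to give a short proof of their result.

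Write $x=(x_\h,x_3)$ and $\xi=(\xi_\h,\xi_3)$. Take a smooth function $\varphi\geq 0$ supported in $[\frac34,\frac83]$ with $\sum_{j\in\Z}\varphi(2^{-j}\tau)=1$ for $\tau>0$, and let $\dk$ and $\dl$ be the Fourier multipliers with symbols $\varphi(2^{-k}|\xi_\h|)$ and $\varphi(2^{-\ell}|\xi_3|)$.

\begin{defi}
The norm of $a$ in $(\dB^{s_1}_{q_1,\kappa})_\h(\dB^{s_2}_{q_2,\kappa})_\vv$ is the $\ell^\kappa(\Z^2)$ norm of the sequence $2^{ks_1}2^{\ell s_2}\|\dk\dl a\|_{L^{q_1}_\h(L^{q_2}_\vv)}$.
\end{defi}

As in \cite{LZ}, where the proof starts by rotating $e$ to $(0,0,1)$, the vertical direction in the following statement is that of $e$.

\begin{thm}[Liu and Zhang \cite{LZ}]\label{thmmain}
Let $v$ be the maximal solution of $(NS)$ with $\curl v_0\in L^{\frac32}\cap L^2$, and assume $T^\star<\infty$. Let $p\in]4,\infty[$, $q_1\in[1,2[$, $\mu>0$, $q_2\in[2,(1/p+\mu)^{-1}[$ and $\kappa\in]1,\infty[$. Then for every unit vector $e$,
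\begin{equation}\label{main}
\int_0^{T^\star}\Bigl(\|v\cdot e\|^p_{L^{\frac{3p}{p-2}}}+\|v\cdot e\|^p_{\bigl(\dB^{\mu+\frac2p+\frac2{q_1}-1}_{q_1,\kappa}\bigr)_\h\bigl(\dB^{\frac1{q_2}-\mu}_{q_2,\kappa}\bigr)_\vv}\Bigr)\,dt=\infty .
\end{equation}
\end{thm}

\begin{rmk}
We prove more, see Theorem \ref{thmstrong}: the second term of \eqref{main} suffices, and $q_1=2$, $\kappa=\infty$ and $p\in]2,4]$ are allowed. We do not address whether the first term suffices, which is conjectured in \cite{LYZ}.
\end{rmk}

\begin{rmk}
Several ideas are borrowed. The use of $\omega=\pa_1v^2-\pa_2v^1$ and $v^3$ as unknowns, the estimate of $\omega$ with a Lebesgue exponent $r<2$, and the use of the H\"older continuity of $\omega\mapsto|\omega|^{r-2}\omega$ come from \cite{CZ,CZZ}. The norm $\||\na_\h|^{-\de}\na v^3\|_{L^2}$ comes from \cite{HLLZ}. Cutting frequencies at a level determined by the solution is a standard device, and \cite{LYZ} applies it to $|\omega|^{r-2}\omega$ much as we do.

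The new ingredient is to estimate $\omega$ in $L^2_\vv(L^r_\h)$, whereas \cite{CZ,CZZ,HLLZ,LZ,LYZ,GXZ} use $L^r(\R^3)$. The two unknowns then have the same scaling on each horizontal plane, and together they control the whole velocity there. Every nonlinear term becomes a linear form in one factor $v^3$, which is estimated plane by plane. The double paraproduct decompositions of \cite{LZ} are not needed, the Besov norm enters only through one geometric series, and the conclusion follows from a linear Gronwall inequality.
\end{rmk}

We end with some notation. We write $A\lesssim B$ for $A\leq CB$, where $C$ depends only on the fixed exponents. Spaces with the subscript $\h$ or $\vv$ refer to $x_\h\in\R^2$ or $x_3\in\R$; in $L^c_\vv(X_\h)$ the horizontal norm is taken first. Integrals without a domain are over $\R^3$. We set $\La=(-\Delta_\h)^{\frac12}$, $\curl_\h F=\pa_1F^2-\pa_2F^1$, $a_\alpha={\rm sgn}(a)|a|^\alpha$, and $\dy f=f(x_\h+y,x_3)-f(x_\h,x_3)$ for $y\in\R^2$.

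\section{Strategy of the proof of Theorem \ref{thmmain}}\label{sec2}

By rotation we take $e=(0,0,1)$. Theorem \ref{thmmain} is contained in the following statement.

\begin{thm}\label{thmstrong}
Let $p\in]2,\infty[$, $q\in[2,\infty[$ and $0<\mu<\min\{\frac1q,1-\frac2p\}$, and set
\[
\|a\|_{\cB}=\sup_{k,\ell\in\Z}2^{k(\mu+\frac2p)}2^{\ell(\frac1q-\mu)}\|\dk\dl a\|_{L^2_\h(L^q_\vv)} .
\]
If $\curl v_0\in L^{\frac32}$ and $T^\star<\infty$, then $\int_0^{T^\star}\|v^3\|_{\cB}^p\,dt=\infty$.
\end{thm}

Indeed, the indices of Theorem \ref{thmmain} satisfy $\mu<\frac1{q_2}-\frac1p<1-\frac2p$, so we may take $q=q_2$. By Bernstein's inequality in $x_\h$, the norm $\|v^3\|_\cB$ is bounded by a multiple of the Besov norm in \eqref{main}.

\begin{rmk}
For $q=2$ we have $\dB^{\frac12+\frac2p}_{2,\infty}\hookrightarrow\cB$. So, for initial vorticity in $L^{\frac32}$, Theorem \ref{thmstrong} also gives \eqref{CZ} and the criterion of \cite{LYZ} for all $p\in]2,\infty[$.
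\end{rmk}

From now on we assume $T^\star<\infty$ and work at times $t\in]0,T^\star[$. We fix $\de$ and $r$ with
\begin{equation}\label{delta}
0<3\de<\min\Bigl\{\mu,\ \frac1q-\mu,\ \frac2p,\ 1-\mu-\frac2p\Bigr\},\qquad r=\frac2{1+\de},\qquad r'=\frac2{1-\de}.
\end{equation}
In particular $\de<\frac1{12}$. Put
\[
\omega=\curl_\h v^\h,\qquad m(t,x_3)=\int_{\R^2}|\omega|^r\,dx_\h,\qquad G=m^{\frac\de2}\omega_{\frac r2},
\]
so that $\|G\|_{L^2_\h}=\|\omega\|_{L^r_\h}$. Our energy $E=E_1+E_2$ and dissipation $D=D_1+D_2$ are given by
\[
\begin{aligned}
E_1&=\|\omega\|^2_{L^2_\vv(L^r_\h)}=\|G\|_{L^2}^2,&\qquad D_1&=\|m^{\frac\de2}\na\omega_{\frac r2}\|_{L^2}^2,\\
E_2&=\|\La^{-\de}\na v^3\|_{L^2}^2,& D_2&=\|\La^{-\de}\na^2v^3\|_{L^2}^2 .
\end{aligned}
\]
The routine facts that make these quantities finite, make $E$ of class $C^1$, and justify the integrations by parts below are collected in the Appendix.

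\begin{lem}\label{lemU}
The vector $U=(G,\La^{1-\de}v,\La^{-\de}\na v^3)$ satisfies $\|U\|_{L^2}^2\lesssim E$ and $\|\na U\|_{L^2}^2\lesssim D$.
\end{lem}

\begin{proof}
Since $\dive v=0$, we have $|\xi_\h|^2|\widehat v|^2=|\widehat\omega|^2+|\xi|^2|\widehat{v^3}|^2$. As $L^r_\h\hookrightarrow\dH^{-\de}_\h$, it follows that
\[
\|\La^{1-\de}v\|^2_{L^2}\lesssim E,\qquad \|\na\La^{1-\de}v\|^2_{L^2}\lesssim\|\na\omega\|^2_{L^2_\vv(L^r_\h)}+D_2 .
\]
Let $g=\omega_{\frac r2}$, so that $m=\|g\|^2_{L^2_\h}$. From $|\na\omega|=(1+\de)|g|^\de|\na g|$ and H\"older's inequality we get $\|\na\omega\|_{L^r_\h}\leq2m^{\frac\de2}\|\na g\|_{L^2_\h}$. Finally $|\pa_3m|\leq2m^{\frac12}\|\pa_3g\|_{L^2_\h}$, whence
\[
\bigl\|\na\bigl((m+\varepsilon)^{\frac\de2}g\bigr)\bigr\|_{L^2_\h}\leq(1+\de)(m+\varepsilon)^{\frac\de2}\|\na g\|_{L^2_\h}.
\]
Letting $\varepsilon\to0$ gives $G\in H^1$ and $\|\na G\|_{L^2}^2\lesssim D_1$.
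\end{proof}

In particular $E$ and $D$ are positive, since otherwise $v(t)=0$ and $T^\star=\infty$. We introduce the frequency
\[
\lambda=(D/E)^{\frac12}.
\]
By Lemma \ref{lemU}, the embedding \eqref{vert} and interpolation between $L^2$ and $\dH^1$,
\begin{equation}\label{U}
\|U\|_{L^c_\vv(\dH^s_\h)}\lesssim E^{\frac12}\lambda^{s+\beta}\qquad\hbox{if}\quad 0\leq\beta<\frac12,\quad \frac1c=\frac12-\beta,\quad 0\leq s\leq1-\beta .
\end{equation}

Consider the four pairs $(\s,\beta)$ given, with independent signs, by
\begin{equation}\label{pairs}
\s=\mu+\frac2p\pm\de,\qquad\beta=\mu\pm\de .
\end{equation}
By \eqref{delta}, each of them satisfies
\begin{equation}\label{range}
0<\beta<\frac1q\leq\frac12,\qquad \beta+\de<\s<1-2\de .
\end{equation}
Let $\cW$ be the space of those $a\in\dH^{\frac12}$ with $\na a\in W^{n,\frac32}$ for all $n$. It contains $v^3(t)$ and is stable under $\dk$ and $\dl$.

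\begin{defi}
A linear form $N$ on $\cW$, depending on $t$, is called \emph{controlled} if for each of the pairs \eqref{pairs},
\begin{equation}\label{ctrl}
|N(a)|\lesssim D\lambda^{\beta-\s}\|a\|_{L^{1/\beta}_\vv(\dH^\s_\h)} .
\end{equation}
\end{defi}

By H\"older's inequality in $x_3$ and \eqref{U} with $s=1-\s$, the bound \eqref{ctrl} holds as soon as
\begin{equation}\label{slice}
|N(a)|\lesssim\int_\R\|a\|_{\dH^\s_\h}\|U\|_{\dH^{1-\s}_\h}\|\na U\|_{L^2_\h}\,dx_3 .
\end{equation}
The next two propositions are proved in Sections \ref{sec3} and \ref{sec4}.

\begin{prop}\label{prop1}
There is a controlled form $N$ such that $\frac12E_1'+(1-\de^2)D_1\leq N(v^3)$.
\end{prop}

\begin{prop}\label{prop2}
There is a controlled form $N$ such that $\frac12E_2'+D_2=N(v^3)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thmstrong}]
Let $N$ be controlled. Since $2\leq q<1/\beta$, Minkowski's inequality and Bernstein's inequality in $x_3$ give
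\[
\|\dk\dl v^3\|_{L^{1/\beta}_\vv(\dH^\s_\h)}\lesssim2^{k\s}2^{\ell(\frac1q-\beta)}\|\dk\dl v^3\|_{L^2_\h(L^q_\vv)}\leq2^{k(\s-\mu-\frac2p)}2^{\ell(\mu-\beta)}\|v^3\|_\cB .
\]
Therefore
\[
|N(\dk\dl v^3)|\lesssim\|v^3\|_\cB\,D\lambda^{-\frac2p}\Bigl(\frac{2^k}\lambda\Bigr)^{\s-\mu-\frac2p}\Bigl(\frac{2^\ell}\lambda\Bigr)^{\mu-\beta}.
\]
For each $(k,\ell)$ we choose the signs in \eqref{pairs} so that the product of the last two factors is $2^{-\de|k-\log_2\lambda|-\de|\ell-\log_2\lambda|}$. The sum of these numbers over $\Z^2$ is bounded independently of $\lambda$. Moreover $\sum_{k,\ell}\dk\dl v^3$ converges to $v^3$ in $\dH^{\frac12+\s-\beta}$, hence in $L^{1/\beta}_\vv(\dH^\s_\h)$ by \eqref{vert}. Thus
\[
|N(v^3)|\lesssim\|v^3\|_\cB\,D\lambda^{-\frac2p}=\|v^3\|_\cB\,E^{\frac1p}D^{1-\frac1p}.
\]
Propositions \ref{prop1} and \ref{prop2} and Young's inequality now yield
\begin{equation}\label{gron}
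E'+D\leq C\|v^3\|_\cB^p\,E .
\end{equation}

Suppose that $\int_0^{T^\star}\|v^3\|^p_\cB\,dt<\infty$. By \eqref{gron}, $E$ is bounded and $D$ is integrable on $[T^\star/2,T^\star[$. Let $b=2/\de$. The embedding $\dH^{1-\de}_\h\hookrightarrow L^b_\h$ and \eqref{U} with $s=0$, $c=b$ give
\[
\|v\|_{L^b}^4\lesssim\|U\|^4_{L^b_\vv(L^2_\h)}\lesssim E^{1+\de}D^{1-\de},
\]
which is integrable on the same interval. It remains to run the usual Ladyzhenskaya-Prodi-Serrin argument. We have
\[
\frac12\frac d{dt}\|\na v\|_{L^2}^2+\|\Delta v\|^2_{L^2}\lesssim\|v\|_{L^b}\|\na v\|_{L^2}^{1-\frac3b}\|\Delta v\|_{L^2}^{1+\frac3b},
\]
and since $b\geq6$ this implies $\frac d{dt}\|\na v\|_{L^2}^2\leq C(1+\|v\|^4_{L^b})\|\na v\|^2_{L^2}$. So $\|\na v\|_{L^2}$ stays bounded as $t\to T^\star$, which contradicts Theorem \ref{thmFK}.
\end{proof}

\section{Proof of the estimate for the horizontal vorticity}\label{sec3}

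This section is devoted to Proposition \ref{prop1}. Applying $\curl_\h$ to the equation for $v^\h$ gives
\[
\pa_t\omega-\Delta\omega+\dive_\h(\omega v^\h)+\curl_\h(v^3\pa_3v^\h)=0 .
\]
We test this equation with
\[
\psi=m^\de\omega_{r-1}=\|G\|_{L^2_\h}^\de\,G_{1-\de}.
\]
Since $E_1=\int_\R m^{1+\de}dx_3$, the time derivative contributes $\frac12E_1'$. For the diffusion we apply Lemma \ref{lemdiff} with the weight $\chi=(m+\varepsilon)^\de$. The term containing $\pa_3\chi$ has a good sign, because $\pa_3\chi\,\pa_3m\geq0$. Letting $\varepsilon\to0$ and noting that $4(r-1)/r^2=1-\de^2$, we find
\[
-\int\psi\,\Delta\omega\,dx\geq(1-\de^2)D_1 .
\]
As $m$ does not depend on $x_\h$, the transport term is
\[
\int\dive_\h(\omega v^\h)\,\psi\,dx=\frac1{r'}\int G^2\dive_\h v^\h\,dx=-\frac1{r'}\int G^2\pa_3v^3\,dx=(1-\de)\int v^3G\,\pa_3G\,dx .
\]
Hence $\frac12E_1'+(1-\de^2)D_1\leq-(1-\de)N_1(v^3)-N_2(v^3)$, where
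\[
N_1(a)=\int a\,G\,\pa_3G\,dx,\qquad N_2(a)=\int\curl_\h(a\,\pa_3v^\h)\,\psi\,dx .
\]
The form $N_1$ satisfies \eqref{slice}, by the product law \eqref{prod} with exponents $(\s,1-\s,0)$.

To treat $N_2$, set $F=a\,\pa_3v^\h$ and $\frac1c=\frac12-\beta$, $\frac1{c'}=\frac12+\beta$. On each horizontal plane, H\"older's inequality, \eqref{sob} and \eqref{diff} give
\[
\begin{aligned}
\|\dy F\|_{L^r_\h}&\leq\|\dy a\|_{L^2_\h}\|\pa_3v^\h\|_{L^{\frac2\de}_\h}+\|a\|_{L^{\frac2{1-\s}}_\h}\|\dy\pa_3v^\h\|_{L^{\frac2{\s+\de}}_\h}\\
&\lesssim|y|^\s\|a\|_{\dH^\s_\h}\|\pa_3v^\h\|_{\dH^{1-\de}_\h}\lesssim|y|^\s\|a\|_{\dH^\s_\h}\|\na U\|_{L^2_\h}.
\end{aligned}
\]
The function $\tau\mapsto\tau_{1-\de}$ is H\"older continuous of order $1-\de$, and $(1-\de)r'=2$. So for $s\in[0,1]$,
\[
\|\dy\psi\|_{L^{r'}_\h}\lesssim\|G\|^\de_{L^2_\h}\|\dy G\|_{L^2_\h}^{1-\de}\lesssim|y|^{(1-\de)s}\|G\|_{L^2_\h}^\de\|G\|^{1-\de}_{\dH^s_\h}.
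\]
The kernel of $\dk$ is a Schwartz function on $\R^2$ with mean zero and scale $2^{-k}$. Thus both bounds hold with $\dk$ in place of $\dy$ and $2^{-k}$ in place of $|y|$. We apply H\"older's inequality in $x_3$ and \eqref{U}, taking $s=0$ or $s=1-\beta$, and obtain
\[
\begin{aligned}
\|\dk F\|_{L^{c'}_\vv(L^r_\h)}&\lesssim2^{-k\s}D^{\frac12}\|a\|_{L^{1/\beta}_\vv(\dH^\s_\h)},\\
\|\dk\psi\|_{L^c_\vv(L^{r'}_\h)}&\lesssim E^{\frac12}\lambda^\beta\min\bigl\{1,(2^{-k}\lambda)^\gamma\bigr\},\qquad\gamma=(1-\de)(1-\beta).
\end{aligned}
\]
By \eqref{range} we have $0<1-\s<\gamma$. Consequently
\[
\begin{aligned}
|N_2(a)|&\lesssim\sum_{|k-k'|\leq1}2^k\|\dk F\|_{L^{c'}_\vv(L^r_\h)}\|\Delta^\h_{k'}\psi\|_{L^c_\vv(L^{r'}_\h)}\\
&\lesssim D^{\frac12}E^{\frac12}\lambda^{\beta+1-\s}\|a\|_{L^{1/\beta}_\vv(\dH^\s_\h)},
\end{aligned}
\]
which is \eqref{ctrl}. This proves Proposition \ref{prop1}. \qed

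\section{Proof of the estimate for $\na v^3$}\label{sec4}

We turn to Proposition \ref{prop2}. The pressure is eliminated, as in the classical derivation of the Orr-Sommerfeld equation, by means of the divergence free field
\[
z=(\na_\h\pa_3\Phi,-\Delta_\h\Phi),\qquad\Phi=\La^{-2\de}v^3 .
\]
Every divergence free $u\in H^1$ satisfies $\int u\cdot z\,dx=\int\na u^3\cdot\na\Phi\,dx$. Testing $(NS)$ with $z$ therefore gives
\[
\frac12E_2'+D_2=-\int v^3\pa_3v\cdot z\,dx-\int(v^\h\cdot\na_\h v)\cdot z\,dx .
\]
Below, $i,j$ are summed over $\{1,2\}$ and $n$ over $\{1,2,3\}$. We integrate by parts once in $x_\h$ and use $\dive_\h v^\h=-\pa_3v^3$:
\[
\int(v^\h\cdot\na_\h v)\cdot z\,dx=\int\bigl(-\pa_iv^j\pa_jv^i\,\pa_3\Phi+\pa_iv^j\pa_jv^3\,\pa_i\Phi+v^\h\cdot\na_\h\pa_nv^3\,\pa_n\Phi\bigr)\,dx .
\]
The last term equals $\frac12K(v^\h;\pa_nv^3,\pa_nv^3)$, where
\[
K(u;f,a)=\int u\cdot\bigl(\na_\h f\,\La^{-2\de}a+\na_\h a\,\La^{-2\de}f\bigr)\,dx .
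\]
We now move $\pa_3$ off $\Phi$ in the first term, and $\pa_n$ off the last argument of $K$. The result is
\[
\frac12E_2'+D_2=\Bigl(-N_3-2N_4-N_5+\frac12N_6+\frac12N_7\Bigr)(v^3),
\]
with
\begin{gather*}
N_3(a)=\int a\,z\cdot\pa_3v\,dx,\qquad N_4(a)=\int\La^{-2\de}a\;\pa_jv^i\,\pa_3\pa_iv^j\,dx,\\
N_5(a)=\int\pa_ja\,\pa_i\Phi\,\pa_iv^j\,dx,\\
N_6(a)=K(\pa_nv^\h;\pa_nv^3,a),\qquad N_7(a)=K(v^\h;\Delta v^3,a).
\end{gather*}
We shall check that these five forms satisfy \eqref{slice}.

For functions on $\R^2$, define the symmetric expression
\begin{equation}\label{T}
T(f_1,f_2,f_3)=\int_{\R^2}\!\int_{\R^2}|\widehat f_1(\xi)|\,|\widehat f_2(\eta)|\,|\widehat f_3(-\xi-\eta)|\,d\xi\,d\eta .
\end{equation}
It dominates $|\int_{\R^2}f_1f_2f_3\,dx_\h|$. The symbol of $K$ in the horizontal frequencies $\xi,\eta$ of $f,a$ is, up to a constant, $\xi|\eta|^{-2\de}+\eta|\xi|^{-2\de}$. If $|\eta|\leq|\xi|$, the mean value theorem gives
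\[
\bigl|\xi|\eta|^{-2\de}+\eta|\xi|^{-2\de}\bigr|\leq|\xi+\eta|\,|\eta|^{-2\de}+|\eta|\bigl(|\eta|^{-2\de}-|\xi|^{-2\de}\bigr)\leq2|\xi+\eta|\,|\eta|^{-2\de}.
\]
The case $|\xi|\leq|\eta|$ is symmetric. Hence
\[
|K(u;f,a)|\lesssim\int_\R\bigl(T(\La^{-2\de}a,f,\La u)+T(a,\La^{-2\de}f,\La u)\bigr)\,dx_3 .
\]
Each of $N_3,\dots,N_7$ is thus bounded by the integral in $x_3$ of terms $T(f_1,f_2,f_3)$. We list them, with the exponents to be used in the product law \eqref{prod}:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc|ccc}
 &f_1&f_2&f_3&s_1&s_2&s_3\\ \hline
N_3&a&z&\pa_3v&\s&\de-\s&1-\de\\
N_4&\La^{-2\de}a&\pa_jv^i&\pa_3\pa_iv^j&\s+2\de&1-\s-\de&-\de\\
N_5&\pa_ja&\pa_i\Phi&\pa_iv^j&\s-1&1-\s+\de&1-\de\\
N_6&\La^{-2\de}a&\pa_nv^3&\La\pa_nv^\h&\s+2\de&1-\s-\de&-\de\\
 &a&\La^{-2\de}\pa_nv^3&\La\pa_nv^\h&\s&1-\s+\de&-\de\\
N_7&\La^{-2\de}a&\La v^\h&\Delta v^3&\s+2\de&1-\s-\de&-\de\\
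 &a&\La v^\h&\La^{-2\de}\Delta v^3&\s&1-\s-\de&\de
\end{array}
\]
In each row the exponents add up to $1$, and each is less than $1$ because $\de<\s<1-2\de$. Moreover, by the definition of $U$, each row satisfies
\[
\|f_1\|_{\dH^{s_1}_\h}\lesssim\|a\|_{\dH^\s_\h},\qquad\|f_2\|_{\dH^{s_2}_\h}\lesssim\|U\|_{\dH^{1-\s}_\h},\qquad\|f_3\|_{\dH^{s_3}_\h}\lesssim\|\na U\|_{L^2_\h}.
\]
So \eqref{prod} gives \eqref{slice}, and Proposition \ref{prop2} is proved. \qed

\appendix
\section{Tool box}

We first state the textbook inequalities used above, besides those of Bernstein (see \cite[Chapters 1 and 2]{BCD}). On $\R^2$, for $0\leq s<1$ and $0\leq\theta\leq1$,
\begin{gather}
\dH^s\hookrightarrow L^{\frac2{1-s}},\qquad L^{\frac2{1+s}}\hookrightarrow\dH^{-s},\label{sob}\\
\|\dy f\|_{\dH^s}\lesssim|y|^\theta\|f\|_{\dH^{s+\theta}} .\label{diff}
\end{gather}
Minkowski's inequality and the Sobolev embedding in $x_3$ give, for $2\leq c<\infty$ and $s\geq0$,
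\begin{equation}\label{vert}
\|f\|_{L^c_\vv(\dH^s_\h)}\leq\|\La^sf\|_{L^2_\h(L^c_\vv)}\lesssim\|f\|_{\dH^{s+\frac12-\frac1c}(\R^3)} .
\end{equation}
If $s_1,s_2<1$ and $s_1+s_2>0$, multiplication maps $\dH^{s_1}(\R^2)\times\dH^{s_2}(\R^2)$ continuously into $\dH^{s_1+s_2-1}(\R^2)$ \cite[Corollary 2.55]{BCD}. These norms depend only on the modulus of the Fourier transform. So, with $T$ as in \eqref{T},
\begin{equation}\label{prod}
T(f_1,f_2,f_3)\lesssim\prod_{j=1}^3\|f_j\|_{\dH^{s_j}(\R^2)}\qquad\hbox{if}\quad s_1+s_2+s_3=1,\quad\max_js_j<1 .
\end{equation}

\begin{lem}\label{lemreg}
If $\curl v_0\in L^{\frac32}$, then $\na v\in C^1(]0,T^\star[;W^{n,\frac32})$ for every $n$.
\end{lem}

\begin{proof}
The vorticity $\Omega=\curl v$ satisfies
\[
\Omega(t)=e^{t\Delta}\Omega(0)+\int_0^te^{(t-t')\Delta}\curl(v\times\Omega)(t')\,dt' .
\]
By Theorem \ref{thmFK} and H\"older's inequality $L^6\cdot L^2\subset L^{\frac32}$, the product $v\times\Omega$ lies in $L^2_{\rm loc}([0,T^\star[;L^{\frac32})$ and in $C(]0,T^\star[;W^{n,\frac32})$ for all $n$. Put the derivatives on the heat kernel for $t'<t/2$, and on $v\times\Omega$ for $t'>t/2$. This gives $\Omega\in C(]0,T^\star[;W^{n,\frac32})$. The equation gives the time derivative, and the Calder\'on-Zygmund inequality passes from $\Omega$ to $\na v$.
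\end{proof}

For $b\in[\frac32,2]$ we have $W^{1,b}(\R^3)\hookrightarrow L^2_\vv(L^b_\h)\cap L^\infty_\vv(L^b_\h)$. Taking $b=r$, we see that $E$ is of class $C^1$, that $D_2$ is finite, and that $m$ is bounded and Lipschitz in $x_3$. Taking $b=2/(1+2\de)$ and using \eqref{sob}, we see that every $a\in\cW$ satisfies $\La^{-2\de}\na a\in H^n$ for all $n$, and hence $\La^{-2\de}a\in L^6$. Also $\cW\subset L^3\cap L^\infty$ and $\pa_tv\in H^1$. This justifies the computations of Sections \ref{sec3} and \ref{sec4}.

The last lemma is the usual $L^r$ diffusion inequality (compare \cite[Lemma 2.1]{HLLZ}) with a weight. It shows in particular that $D_1$ is finite.

\begin{lem}\label{lemdiff}
Let $1<r<2$ and $f\in W^{2,r}\cap H^2(\R^3)$. Let $\chi(x_3)$ be bounded and Lipschitz with $\inf\chi>0$. Then $f_{\frac r2}\in H^1$ and
\[
-\int\chi f_{r-1}\Delta f\,dx\geq\frac{4(r-1)}{r^2}\int\chi|\na f_{\frac r2}|^2dx+\frac1r\int\pa_3\chi\,\pa_3|f|^r\,dx .
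\]
\end{lem}

\begin{proof}
For $\eta>0$ let $H(\tau)=\tau(\tau^2+\eta^2)^{\frac r2-1}$ and $P(\tau)=\frac r2\int_0^\tau(\rho^2+\eta^2)^{\frac r4-\frac12}d\rho$. Then $H'\geq\frac{4(r-1)}{r^2}(P')^2$, so integration by parts gives
\[
-\int\chi H(f)\Delta f\,dx\geq\frac{4(r-1)}{r^2}\int\chi|\na P(f)|^2dx+\int\pa_3\chi\,H(f)\,\pa_3f\,dx .
\]
As $\eta\to0$, dominated convergence gives $H(f)\to f_{r-1}$ in $L^{r'}$ and $P(f)\to f_{\frac r2}$ in $L^2$. The claim follows by weak lower semicontinuity.
\end{proof}

\end{document}
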